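\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\tv}{\mathtt v}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\bj}{\bar\jmath}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
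\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short construction of quasi-periodic traveling waves on deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feola and Giuliani on the existence and
linear stability of small, time quasi-periodic, traveling gravity waves in infinite depth.
In conformal variables the equations are polynomial. This allows a Newton scheme that
asks only for a fixed polynomial decay of the inverse between distant frequencies, so that
no tame estimate on the linearized operator is needed. That operator is reduced to a
diagonal one plus a small smoothing remainder by a single change of basis, made of
approximate Floquet solutions. The proof uses no pseudo differential calculus, no
action-angle variables and no convergent normal form transformation.
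\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study gravity waves on the surface of a two dimensional irrotational fluid of infinite
depth, periodic in the horizontal variable. The motions of interest are small and resemble a
sum of finitely many periodic traveling waves with incommensurable frequencies. Their
construction meets three obstacles at once: small divisors, a quasi-linear equation, and the
absence of a physical parameter that could move the linear frequencies $\sqrt{|j|}$.
Feola and Giuliani \cite{FG} overcame them and obtained the following result.

\begin{Teo}
For any number of frequencies, the pure gravity water waves system in infinite depth has
small quasi-periodic traveling solutions that are linearly stable.
\end{Teo}

The aim of this paper is to give a much shorter proof of its precise form,
Theorem \ref{thm:main} below. No result of \cite{FG} is used. Apart from classical facts, the only
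input is the formal quartic normal form of Dyachenko--Zakharov and Craig--Worfolk
(Theorem \ref{thm:DZ}), an algebraic identity on which \cite{FG} relies as well.

\subsection{Formulation of the problem}
The fluid lies below the graph of $\eta(t,x)$, $x\in\T=\R/2\pi\Z$. Let $\psi$ be the trace on the
surface of the velocity potential $\Phi$, and $G(\eta)$ the Dirichlet--Neumann operator.
With unit gravity the equations are
\begin{equation}\label{WW}
\eta_t=G(\eta)\psi,\qquad
\psi_t=-\eta-\frac12\psi_x^2+\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)} .
\end{equation}
The averages obey $\frac{d}{dt}\int\eta=0$ and $\frac{d}{dt}\int\psi=-\int\eta$.
We write $B=\Phi_y|_{y=\eta}$ for the vertical velocity at the surface.

\begin{Def}{\bf (Quasi-periodic traveling waves).}
A solution of \eqref{WW} is a quasi-periodic traveling wave with velocity vector
$\tv\in\Z^\nu$ and frequency $\omega\in\R^\nu$ if it has the form $U(\tv x-\omega t)$,
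with $U:\T^\nu\to\R^2$ and $\omega$ rationally independent.
\end{Def}

We write $\tv=(\bj_1,\dots,\bj_\nu)$, and set
\[
S=\{\bj_1,\dots,\bj_\nu\},\quad S^c=\Z\setminus(S\cup\{0\}),\quad n_i=|\bj_i|,\quad
\bar\omega=(\sqrt{n_1},\dots,\sqrt{n_\nu}).
\]
A property holds for \emph{generic} $\tv$ if it holds outside the zero set of a non-zero polynomial. Let
\begin{equation}\label{Ajj}
A_{jj'}=2jj'\min(|j|,|j'|)-|j|^3\delta_{jj'},\qquad \mathbb A=(A_{\bj_i\bj_k})_{1\le i,k\le\nu}.
\end{equation}
Finally, $\mathcal X^r=H^r(\T)\times H^{r+1/2}(\T)$, and $\ell^2_r$ is the sequence space with weight $\jp{j}^r$,
where $\jp j=\max(1,|j|)$.

\begin{Teo}{\bf (Existence and linear stability).}\label{thm:main}
Let $\nu\ge1$ and $s\ge0$. For generic $\tv$ there are $\varrho>0$ and a Cantor-like set
$\mathfrak A\subset B(0,\varrho)\subset\R^\nu$, whose relative measure in $[\e^2,2\e^2]^\nu$ tends to $1$ as
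$\e\to0$, such that the following holds for every $\zeta\in\mathfrak A$.
\begin{itemize}
\item[(i)] The system \eqref{WW} has a $C^\infty$ quasi-periodic traveling wave with zero averages,
velocity vector $\tv$ and diophantine frequency $\omega=\bar\omega+\mathbb A\zeta+O(|\zeta|^{3/2})$. Its profile satisfies, in $H^s(\T^\nu)$,
\begin{equation}\label{shape}
\begin{aligned}
\eta&=\textstyle\sum_i\sqrt{2\zeta_i}\,n_i^{1/4}\cos(\omega_it-\bj_ix)+O(|\zeta|),\\
\psi&=-\textstyle\sum_i\sqrt{2\zeta_i}\,n_i^{-1/4}\sin(\omega_it-\bj_ix)+O(|\zeta|).
\end{aligned}
\end{equation}
\item[(ii)] This wave is linearly stable. There are linear isomorphisms
\[
\mathcal W(\varphi):\R^{\nu+1}\times\R^{\nu+1}\times\ell^2_r(S^c)\to\mathcal X^r,\qquad 0\le r\le s,
\]
bounded with their inverses uniformly in $\varphi\in\T^\nu$, such that the substitution
$(\hat\eta,\hat\psi-B\hat\eta)=\mathcal W(\omega t)(\chi,I,Z)$ turns the linearized equations into
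\begin{equation}\label{reduced}
\dot\chi=\mathbb MI,\qquad \dot I=0,\qquad \dot Z_j=-\ii\Omega^\infty_jZ_j ,
\end{equation}
with $\mathbb M$ a constant matrix and $\Omega_j^\infty\in\R$.
\end{itemize}
\end{Teo}

Some comments are in order.

\smallskip\noindent
$\bullet$ This is Theorem 2 of \cite{FG}, with the same notion of genericity and the same measure
statement.\footnote{In the formula for $\psi$, the arXiv version of \cite{FG} prints the exponent $1/4$. The linear
system requires $-1/4$.} The variables $\chi$ correspond to moving along the torus and to adding a constant to
$\psi$. By \eqref{reduced} the actions $I$ and the Sobolev norms of the normal component $Z$ are constant in time.

\smallskip\noindent
$\bullet$ We construct a profile with $\eta$ even and $\psi$ odd on $\T^\nu$, and use this symmetry where \cite{FG}
uses the Hamiltonian structure. Each torus carries all the solutions $U(\tv x-\omega t+\theta_0)$, which in general are
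even neither in $x$ nor in $t$. The perturbations in (ii) are arbitrary.

\medskip\noindent
{\bf Literature.}

\noindent\emph{Periodic and quasi-periodic waves.}
Time periodic standing waves were found by Plotnikov--Toland \cite{PT} and Iooss--Plotnikov--Toland \cite{IPT}.
Quasi-periodic standing waves are due to Berti--Montalto \cite{BM} and Baldi--Berti--Haus--Montalto \cite{BBHM}.
Traveling ones were built by Berti--Franzoi--Maspero \cite{BFM1,BFM2} with constant vorticity, and by
Feola--Montalto--Terracina \cite{FMT} in three dimensions. These quasi-periodic results use a physical parameter.

\noindent\emph{Conformal variables.}
For the conformal form of the equations see \cite{DKSZ}. It is used for small divisor problems in \cite{PT,IPT},
and on higher dimensional tori by Wilkening--Zhao \cite{WZ} and, for steady gravity-capillary waves,
by He--Xiao--Cao \cite{HXC}. The good unknown and the Lagrangian form of the linearized system go back to
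Lannes \cite{Lan} and Wu \cite{Wu}.

\noindent\emph{Newton schemes.}
Iterations driven by the off-diagonal decay of a Green function come from Craig--Wayne \cite{CWa} and
Bourgain \cite{Bou}; see Berti--Bolle \cite{BB1} for polynomial decay. Ours follows Bourgain's pattern.
Alazard--Shao \cite{AS} avoid Nash--Moser iterations in a different way, by paradifferential calculus.

\subsection{Scheme of the proof}
The argument has four steps.

\smallskip\noindent
$(i)$ \emph{A Newton scheme without tame estimates.}
In conformal variables the equations are cubic. An approximate solution of degree $N$ therefore has an error of
degree $3N$. Suppose that an approximate inverse has polynomial growth of fixed order, and a slightly faster polynomial decay
between frequencies whose ratio exceeds a constant $\Lambda$. Then the Newton correction can be truncated at $3\Lambda N$,
and the error is still divided by $N$. These gains multiply, so the errors decay faster than any power of $N$ and all Sobolev
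norms stay bounded. As a result the linear analysis may spend any finite number of derivatives.

\smallskip\noindent
$(ii)$ \emph{One change of basis.}
We write down an approximate Floquet solution for each wave number $j$. For $|j|\le\e^{-\delta}$ it comes from second
order perturbation theory, and for $|j|>\e^{-\delta}$ from a scalar WKB expansion. Derivatives of the approximate
solution give the tangential directions. In this basis the remainder is smoothing and of size $\e^{5/2}$, which is
smaller than the diophantine constant $\e^{21/10}$.

\smallskip\noindent
$(iii)$ \emph{Reducibility.}
The remainder is a real matrix that decays in all its indices. It is removed as in finite dimension.

\smallskip\noindent
$(iv)$ \emph{Non-resonance conditions.}
The inequality $|j|(n-|j|)\le n^2/4$ shows that the amplitudes move every small divisor.

\subsection{Comparison with previous KAM results}
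In \cite{FG} the inverse must satisfy tame estimates, which are carried through a long chain of symplectic
pseudo differential conjugations. Step $(i)$ removes this requirement, and this is what makes the crude construction
of step $(ii)$ sufficient. The weak and linear Birkhoff procedures of \cite{FG} are replaced by a Lindstedt series
and one solvability condition. The rotating coordinates are replaced by step $(iv)$.

We keep several known ideas. The reduction to $\T^\nu$ by conservation of momentum, the amplitudes as parameters, and
the reading of frequency corrections from the formal normal form are those of \cite{FG}. Trading a smoothing remainder for
Melnikov conditions that lose derivatives is the strategy of \cite{BBHM}. The use of the derivatives of the torus as an approximate
kernel is standard \cite{LGJV,BB2}, and so is the reversible reducibility scheme \cite{BBM}.

\medskip\noindent
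{\bf Plan of the paper.}
Section \ref{sec:fun} introduces local operators, and Section \ref{sec:conf} the equations and their linearization.
Section \ref{sec:formal} contains the formal expansions. Steps $(ii)$ and $(iii)$ are carried out in
Sections \ref{sec:frame} and \ref{sec:inv}, steps $(i)$ and $(iv)$ in Section \ref{sec:newton}.

\section{Functional setting}\label{sec:fun}

\subsection{Function spaces}
Let $|\ell|=\sum|\ell_i|$ and $\jp\ell=\max(1,|\ell|)$. Our objects depend on a small number $\e$ and on a parameter in a metric space.
For a scalar, $|\cdot|^{\Lip}$ is its supremum plus its Lipschitz constant in that parameter. For
$f=\sum f_\ell e^{\ii\ell\cdot\theta}$ on $\T^\nu$ we set
\[
\|f\|_r=\sum_\ell\jp\ell^r|f_\ell|^{\Lip},\qquad \av f=f_0,\qquad \Pi_Nf=\sum_{|\ell|\le N}f_\ell e^{\ii\ell\cdot\theta}.
\]
We say that $f$ has degree at most $N$ if $f=\Pi_Nf$. Numbers are treated as constant functions.
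\emph{The symbol $O(\cdot)$ always includes the Lipschitz constant.}

Implicit constants may depend on $\tv$ and on the regularity indices, and $\e$ is small in terms of them.
Exponents, such as numbers of derivatives and powers of $\e$ or $j$, never depend on $\tv$. We fix
\[
\gamma=\e^{21/10},\qquad\tau=\nu+2 .
\]
Products, Fourier multipliers of finite order, substitution in analytic functions, composition with a diffeomorphism close to the
identity, and inversion of such a diffeomorphism are maps of class $C^k$ on bounded sets, with a loss of derivatives depending only on $k$ and $\nu$.
We use this freely.

\begin{lemma}{\bf (Non-stationary phase).}\label{lem:nsp}
Let $r$ be an integer, $\ell\neq0$, and let $P$ be real with $\|P\|_{r+1}\le|\ell|/(2\nu)$. Then
$|(e^{\ii P}f)_\ell|^{\Lip}\lesssim|\ell|^{1-r}\|f\|_r$.
\end{lemma}
\begin{proof}
The gradient of $P-\ell\cdot\theta$ has size comparable to $|\ell|$. Integrate by parts $r$ times. For the Lipschitz constant use
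$e^{\ii P}-e^{\ii P'}=\ii(P-P')\int_0^1e^{\ii(tP+(1-t)P')}dt$, which costs a factor $|\ell|$.
\end{proof}

\subsection{Local operators}
Let $A$ act on vector valued functions on $\T^\nu$, with Fourier matrix $A(\ell,\ell')$.

\begin{definition}{\bf (Local operators).}
We say that $A$ is $(\mu,\rho)$-\emph{local} if there is $\Lambda\ge2$, independent of $\e$, such that, with
$\mathfrak m=\max(\jp\ell,\jp{\ell'})$,
\[
|A(\ell,\ell')|^{\Lip}\lesssim\mathfrak m^{\mu}\ \text{ always},\qquad
|A(\ell,\ell')|^{\Lip}\lesssim\mathfrak m^{-\rho}\ \text{ if }\ \mathfrak m>\Lambda\min(\jp\ell,\jp{\ell'}).
\]
\end{definition}

\begin{lemma}\label{lem:local}
Let $\mu\ge0$ and $\rho>\nu+1$.
\begin{itemize}
\item[(i)] A product of two $(\mu,\rho)$-local operators is $(2\mu+\nu,\rho-\mu-\nu)$-local.
\item[(ii)] If $A$ is $(\mu,\rho)$-local and $g$ has degree at most $N$, then
\[
\|Ag\|_1\lesssim N^{\mu+\nu+1}\|g\|_0,\qquad\|(1-\Pi_{\Lambda N})Ag\|_1\lesssim N^{\nu+1-\rho}\|g\|_0 .
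\]
\item[(iii)] A Fourier multiplier of order $\mu$ is $(\mu,\rho)$-local. Multiplication by $f$ is $(0,\rho)$-local if
$\|f\|_\rho\lesssim1$. Composition with $\theta\mapsto\theta+\tv q(\theta)$ is $(1,\rho)$-local if $\|q\|_{\rho+3}\lesssim\e$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Consider $\sum_{\ell''}A_1(\ell,\ell'')A_2(\ell'',\ell')$. The terms with $\jp{\ell''}>\Lambda\mathfrak m$ add up to $O(\mathfrak m^{-\rho})$.
There are $O(\mathfrak m^\nu)$ other terms, each $O(\mathfrak m^{2\mu})$. If $\mathfrak m>\Lambda^2\min(\jp\ell,\jp{\ell'})$, one of the
two factors in each of them is $O(\mathfrak m^{-\rho})$.

(ii) Sum separately over $|\ell|\le\Lambda N$ and $|\ell|>\Lambda N$.

(iii) Take $\Lambda=2$, so that $|\ell-\ell'|\ge\mathfrak m/2$ in the distant region. The entries of the composition operator are
$(e^{\ii(\tv\cdot\ell')q})_{\ell-\ell'}$, and Lemma \ref{lem:nsp} applies.
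\end{proof}

\section{The nonlinear functional setting}\label{sec:conf}

In this section we write \eqref{WW} as a polynomial equation on $\T^\nu$ and compute its linearization.

\subsection{Conformal variables}
We work with functions of $(\varphi,\alpha)\in\T^\nu\times\T$, and write $\pa_t=\omega\cdot\pa_\varphi$, $D=-\ii\pa_\alpha$,
$\mathcal H=-\ii\sign D$. A function on $\T^\nu$ is identified with the \emph{traveling} function obtained by setting
$\theta=\tv\alpha-\varphi$. The unknown is
\[
u=(y,\phi,q,\omega,c,m).
\]
Here $y$ is even, $\phi$ and $q$ are odd, all three are small real functions on $\T^\nu$, and $c,m\in\R$. Put
\begin{gather*}
z=\alpha+(\mathcal H+\ii)y,\qquad x=\re z,\qquad J=|z_\alpha|^2,\qquad \cV=\frac{\phi_\alpha+\ii|D|\phi}{\bar z_\alpha},\\
\beta=\alpha+q,\qquad \tb=\frac{m-q_t}{1+q_\alpha},\qquad X=\pa_t+\tb\,\pa_\alpha .
\end{gather*}
We define $F(u)=(F_1,F_2,F_3)$ by
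\begin{equation}\label{F}
\begin{aligned}
F_1&=\im(z_t\bar z_\alpha)-|D|\phi,\\
F_2&=J\big(\phi_t+c+y-\re(\bar\cV z_t)+\tfrac12|\cV|^2\big),\\
F_3&=J(q_t-m)+(1+q_\alpha)\big(\phi_\alpha-\re(z_t\bar z_\alpha)\big).
\end{aligned}
\end{equation}
These functions are odd, even and even respectively. They are \emph{polynomials of degree at most three} in
$(y,\phi,q)$ and in Fourier multipliers of order one applied to them, with coefficients polynomial in $(\omega,c,m)$.

Define $(\eta,\psi)$ by $\eta(t,x)=y$ and $\psi(t,x)=\phi+ct$. Every small smooth pair arises in this way.
It is classical that $z$ is the boundary value of a conformal map from the lower half plane onto the fluid domain, and that $\cV=\Phi_x+\ii\Phi_y$ on the surface.
Hence $F_1/x_\alpha=\eta_t-G(\eta)\psi$ and $F_2/J=\Phi_t+\frac12|\nabla\Phi|^2+\eta$. If $E_1,E_2$ are the differences of the
two sides in \eqref{WW}, this reads
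\begin{equation}\label{equiv}
F_1=x_\alpha E_1,\qquad F_2=J(E_2-BE_1).
\end{equation}
So $F_1=F_2=0$ is equivalent to \eqref{WW}. The third equation says that $\beta-mt$ labels the surface particles. Indeed $X\beta=m$, and
\begin{equation}\label{Xz}
Xz-\cV=\frac1{\bar z_\alpha}\Big(\ii F_1-\frac{F_3}{1+q_\alpha}\Big).
\end{equation}

\subsection{The linearized operator}
We write $\equiv$ for equality up to terms that contain a factor $F_i(u)$ or a first derivative of it.
Below, such terms are bounded in $\|\cdot\|_r$ by $\|F(u)\|_{r+1}$, or by $\|F(u)\|_{r+1}\|\hat u\|_{r+1}$ when they
involve a variation $\hat u$, provided $\|u\|_{r+3}\lesssim1$.

For a variation set $\hat z=(\mathcal H+\ii)\hat y$ and introduce the good unknown
\[
\Gamma(\hat y,\hat\phi)=(h,k)=\big(\im(\hat z\bar z_\alpha),\ \hat\phi-\re(\bar\cV\hat z)\big).
\]
In Eulerian terms, $h=x_\alpha\,\hat\eta\circ x$ and $k=(\hat\psi-B\hat\eta)\circ x$. With $z_\beta=z_\alpha/(1+q_\alpha)$, let
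\[
\ta=\im\frac{X\cV+\ii}{z_\beta},\qquad
L(h,k)=\Big(h_t+(\tb h)_\alpha-|D|k,\ \ Xk+\frac{\ta\,h}{1+q_\alpha}\Big).
\]
Finally set $\omega_0=c$, $T_0=(0,-1)$ and $T_i=\Gamma\pa_{\theta_i}(y,\phi)$ for $1\le i\le\nu$.

\begin{lemma}{\bf (Linearization).}\label{lem:lin}
The map $\Gamma$ is invertible, with $\hat z=z_\alpha(\mathcal H+\ii)(h/J)$. Moreover
\begin{gather}
\big(dF_1[\hat u],\,J^{-1}dF_2[\hat u]\big)\equiv L(h,k)-\sum_{i=0}^\nu\hat\omega_iT_i,\qquad LT_i\equiv0,\label{lin1}\\
dF_3[\hat u]\equiv J(X\hat q-\hat m)+\pa_{(y,\phi,\omega)}F_3[\hat u],\qquad X\cV+\ii\equiv\ii\,\ta z_\beta.\label{lin2}
\end{gather}
For $\hat\omega=0$, formula \eqref{lin1} also holds for variations that are not traveling.
\end{lemma}
\begin{proof}
Call a function holomorphic if its frequencies in $\alpha$ are non-positive. Such functions form an algebra on which the $\alpha$-average is
multiplicative. It contains $\hat z$, the functions $z_\alpha^{\pm1}$ (with average $1$) and $\bar\cV$ (with average $0$).
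A holomorphic $f$ satisfies $|D|\re f=-\pa_\alpha\im f$, and $f=(\mathcal H+\ii)\im f$ exactly when its average is imaginary.
Applied to $f=\hat z/z_\alpha$, this gives the inverse of $\Gamma$.

Let first $\hat\omega=0$ and $\hat c=0$. By \eqref{Xz} we have $\cV-z_t\equiv\tb z_\alpha$. Therefore
\[
dF_1=h_t+\pa_\alpha\im(z_t\bar{\hat z})-|D|k+\pa_\alpha\im(\bar\cV\hat z)\equiv h_t+(\tb h)_\alpha-|D|k .
\]
Let $E=F_2/J$. Varying $\phi_\alpha=\re(\bar\cV z_\alpha)$ gives $\re(\bar{\hat\cV}z_\alpha)=k_\alpha+\re(\bar\cV_\alpha\hat z)$. Hence
\[
dE=k_t+\re\big((\bar\cV_t-\ii)\hat z\big)+\re\big(\bar{\hat\cV}(\cV-z_t)\big)\equiv Xk+\re\big(\overline{(X\cV+\ii)}\,\hat z\big).
\]
The same computation with $\pa_\alpha$ in place of the variation gives $E_\alpha\equiv\re(\overline{(X\cV+\ii)}z_\alpha)$.
This is the last formula in \eqref{lin2}, and it turns $dE$ into the second component of $L(h,k)$.

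Since $\pa_t=-\omega\cdot\pa_\theta$ on traveling functions, the derivative of $(F_1,E)$ in $\omega_i$ is $-T_i$, for $0\le i\le\nu$.
The relation $LT_i\equiv0$ follows from $dF[\pa_{\theta_i}u]=\pa_{\theta_i}F$ for $i\ge1$, and is obvious for $i=0$.
The formula for $dF_3$ follows from $\phi_\alpha-\re(z_t\bar z_\alpha)\equiv J\tb$.
\end{proof}

We now take $\beta$ as space variable. Traveling functions become functions of
$\vartheta=\tv\beta-\varphi=\theta+\tv q(\theta)$. Let $\mathcal B(h,k)=\big((1+q_\alpha)\,h\circ\beta,\ k\circ\beta\big)$.
Since $(1+q_\alpha)_t+(\tb(1+q_\alpha))_\alpha=0$,
\begin{equation}\label{calL}
\cL:=\mathcal B^{-1}L\mathcal B=\begin{pmatrix}X&-\mathcal G\\ \ta&X\end{pmatrix},\qquad X=\pa_t+m\pa_\beta ,
\end{equation}
where $\mathcal G$ is $(1+q_\alpha)^{-1}|D|$ written in the variable $\beta$. On functions of $\vartheta$,
\[
X=-\omega'\cdot\pa_\vartheta,\qquad\omega':=\omega-m\tv .
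\]
The function $\ta$ is even. Thus $\cL$, extended to complex functions, commutes with $\mathsf c$ and anticommutes with $\mathsf r$, where
\[
\mathsf c(h,k)=(\bar h,\bar k),\qquad\mathsf r(h,k)(\varphi,\beta)=(\bar h,-\bar k)(-\varphi,-\beta).
\]

\section{Normal form and the approximate solution}\label{sec:formal}

The aim of this section is to build an approximate solution and the approximate Floquet solutions with low wave number.
We use the following result of \cite{DZ,CW,CS}; see also \cite[Section 1]{BFP}, where the Fourier coefficients carry a factor $\sqrt{2\pi}$.

\begin{theorem}{\bf (Formal quartic normal form).}\label{thm:DZ}
Write the zero average pair $(\eta,\psi)$ through $\mathsf z=(|D|^{-1/4}\eta+\ii|D|^{1/4}\psi)/\sqrt2$. There is a formal change of variables
$\mathsf z=v+\mathcal T_2(v,\bar v)+\mathcal T_3(v,\bar v)$, $v=\sum_{j\neq0}v_je^{\ii jx}$, with $\mathcal T_l$ homogeneous of degree $l$ and
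commuting with translations, which transforms \eqref{WW}, up to terms of degree four, into
\[
\ii\dot v_j=\Big(\sqrt{|j|}+\sum_{j'}A_{jj'}|v_{j'}|^2\Big)v_j .
\]
\end{theorem}

No estimate on $\mathcal T_l$ is needed, because we only apply it to trigonometric polynomials.

\subsection{Resonances}
Given an integer $K\ge3$, to be fixed in Section \ref{sec:newton}, we assume
\begin{equation}\label{gen}
\bar\omega\cdot\ell\neq0\ \ (0<|\ell|\le K),\qquad(\bar\omega\cdot\ell)^2\neq|\tv\cdot\ell|\ \ (2\le|\ell|\le K),\qquad\det\mathbb A\neq0 .
\end{equation}
In particular the $n_i$ are distinct and positive. We order them increasingly.

\begin{lemma}\label{lem:gen}
The conditions \eqref{gen} hold for generic $\tv$.
\end{lemma}
\begin{proof}
Fix the signs of the $\bj_i$ and the order of the $n_i$. Then \eqref{gen} holds if finitely many polynomials in $\xi_i=\sqrt{n_i}$ do not vanish,
and each of them is non-zero. For $(\sum\ell_i\xi_i)^2\pm\sum\ell_i\sign(\bj_i)\xi_i^2$, either there is a mixed term, or $\ell=le_i$ with $l^2\pm l\ne0$.
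The polynomial $\det\mathbb A$ is congruent to $\prod n_i^3$ modulo $2$.
Multiply all these polynomials, over all signs and orders and over all substitutions $\xi_i\mapsto\ii^{l_i}\xi_i$. The result is a non-zero polynomial in $\xi_i^4=\bj_i^{\,2}$.
\end{proof}

A \emph{normal index} is a pair $a=(j,\sigma)$ with $\sigma=\pm$ and $\sigma j\in S^c$. We set
\[
j_a=j,\qquad\lambda_a=\sigma\sqrt{|j|},\qquad a^*=(-j,-\sigma),\qquad e_a=\big(1,-\ii\sigma\jp j^{-1/2}\big)e^{\ii j\beta}.
\]
We use the notation $e_{(j,\sigma)}$ for all $j\in\Z$. There are no three wave resonances:
\begin{equation}\label{three}
(\lambda_a+\bar\omega\cdot\ell)^2\neq|j_a+\tv\cdot\ell|\qquad\text{for $a$ normal and }|\ell|=1 .
\end{equation}
Indeed, if $j_1\pm j_2\pm j_3=0$ with non-zero $j_i$, then $\sqrt{|j_1|}<\sqrt{|j_2|}+\sqrt{|j_3|}$. If instead $j_a+\tv\cdot\ell=0$,
equality in \eqref{three} would force $\sigma j\in S$.

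\subsection{The approximate solution}
From now on the amplitudes are $\e^2\zeta$, with $\zeta\in\mathcal Z=[1,4]^\nu$. A series $\sum\e^lf_l$ is \emph{graded} if $f_l$ contains only frequencies with
$|\ell|\le l$ and $|\ell|\equiv l\pmod2$. The operations listed in Section \ref{sec:fun} preserve graded Taylor series.

\begin{lemma}{\bf (Lindstedt series).}\label{lem:u0}
There is a graded polynomial $u_0$ of degree $K$ in $\e$, smooth in $\zeta$, with $F(u_0)=O(\e^{K+1})$ in every norm. The first order terms of $y$ and $\phi$ are
\[
y_1=\sum_i\sqrt{2\zeta_i}\,n_i^{1/4}\cos\theta_i,\qquad\phi_1=\sum_i\sqrt{2\zeta_i}\,n_i^{-1/4}\sin\theta_i .
\]
Moreover, with $\ta$ regarded as a function of $\vartheta$,
\begin{equation}\label{expand}
\begin{gathered}
\omega=\bar\omega+\e^2\mathbb A\zeta+O(\e^3),\qquad m=2\e^2\sum_i\bj_in_i\zeta_i+O(\e^3),\\
\ta=1+O(\e^2),\qquad\av\ta=1+O(\e^3).
\end{gathered}
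\end{equation}
\end{lemma}
\begin{proof}
We solve order by order. On $(y,\phi)=(Y\cos\ell\cdot\theta,\,Y'\sin\ell\cdot\theta)$ the linear part of $(F_1,F_2)$ has coefficients
\[
(\bar\omega\cdot\ell)Y-|\tv\cdot\ell|Y',\qquad Y-(\bar\omega\cdot\ell)Y' .
\]
By \eqref{gen} this is invertible for $2\le|\ell|\le K$. For $\ell=0$ only $F_2$ contributes, and we solve for $c$. For $\ell=e_i$, at order $l\ge3$,
we put $Y=0$ and solve for $Y'$ and for the coefficient of $\e^{l-1}$ in $\omega_i$. The determinant is $\pm2\sqrt{2\zeta_i}\,n_i^{3/4}\ne0$.
Then $F_3=0$ determines the terms of order $l$ of $q$ and $m$, again by \eqref{gen}.

This argument also shows that any graded solution of $F_1=F_2=0$ up to $O(\e^4)$ with the same $y_1,\phi_1$ has the same $\omega,y,\phi$ up to $O(\e^3)$,
except for constants added to $y$ and $\phi$. By \eqref{equiv}, one such solution comes from Theorem \ref{thm:DZ}, by taking
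\begin{equation}\label{DZtorus}
v=\e\sum_i\sqrt{\zeta_i}\,e^{\ii(\bj_ix-\varphi_i)},\qquad\omega=\bar\omega+\e^2\mathbb A\zeta .
\end{equation}
This proves the formula for $\omega$.

To first order we have $\cV=\phi_\alpha+\ii|D|\phi$, $\phi_t=-y$, $x_t=-\phi_\alpha$ and $q_t=x_t-\phi_\alpha=2x_t$. Hence, to first order, $q_\alpha=2|D|y$ and
$\ta-1=|D|\phi_t-|D|y+q_\alpha=0$.

Next we average $X\cV+\ii\equiv\ii\ta z_\beta$ in $\vartheta$. Since $\av z_\beta=1$, we get
$\av\ta\equiv1-\av\big((\ta-1)(z_\beta-1)\big)=1+O(\e^3)$.

Finally we average $Xz\equiv\cV$ in $\vartheta$. We have $d\vartheta=(1+q_\alpha)d\theta$, and $\cV$ has zero average in $\theta$. So
$m\equiv\av_\theta(q_\alpha\cV)=2\e^2\av(|D|y_1\,\pa_\alpha\phi_1)+O(\e^3)$, which is the stated formula.
\end{proof}

Let $s_1$ and $3\le K_1\le K$ be integers. We shall linearize at the points
\[
u=u_0(\zeta)+\e^{K_1}w,\qquad(\zeta,w)\in\cP:=\mathcal Z\times\{\|w\|_{s_1}\le1\},
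\]
where $w$ has the parities of the unknown. The parameter space is $\cP$, with distance $|\zeta-\zeta'|+\|w-w'\|_{s_1}$.
On $\cP$ we have $F(u)=O(\e^{K_1})$, and \eqref{expand} remains true, after a finite loss of derivatives from $s_1$. We also set
\[
\cP_0=\big\{(\zeta,w)\in\cP:\ |\omega\cdot\ell|,\,|\omega'\cdot\ell|\ge\gamma\jp\ell^{-\tau}\ \text{ for all }\ell\neq0\big\}.
\]
If $|d|\ge\gamma N^{-\tau}$ and $d$ has Lipschitz constant $\lesssim\e^2N$, then
\begin{equation}\label{div}
|1/d|^{\Lip}\lesssim\e^{-11/5}N^{2\tau+1}.
\end{equation}

\subsection{Floquet solutions with low wave number}
The function $e^{-\ii\Omega t}f$ solves the linearized equation when $\cL f=\ii\Omega f$. Define
\begin{equation}\label{ca}
g_i(j)=j\,(n_i-|j|)_+,\qquad c_a(\zeta)=-2\sum_i\bj_i\,g_i(j_a)\,\zeta_i .
\end{equation}

\begin{lemma}{\bf (Low modes).}\label{lem:low}
For every $r$ there is $C=C(r,\nu)$ such that the following holds on $\cP$ if $s_1$ is large. For each normal index $a=(j,\sigma)$ let
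$\Omega_a=\lambda_a+2\e^2j\sum_i\bj_in_i\zeta_i+\e^2c_a$. There is $f_a$, equal to $e^{\ii j\beta}$ times a function of $\vartheta$, with
$\mathsf rf_a=f_a$, $\mathsf cf_a=f_{a^*}$ and
\[
\|e^{-\ii j\beta}(f_a-e_a)\|_r\lesssim\e|j|^C,\qquad\|e^{-\ii j\beta}(\cL-\ii\Omega_a)f_a\|_r\lesssim\e^3|j|^C .
\]
\end{lemma}
\begin{proof}
It suffices to treat $\sigma=+$ and then conjugate. In this case $\Omega_a=\lambda_a+\e^2\Omega^{(2)}$, with $\Omega^{(2)}=\sum_iA_{j\bj_i}\zeta_i$.
Expand $\cL=\cL_0+\e\cL_1+\e^2\cL_2+O(\e^3)$. On functions $e^{\ii j\beta}g(\vartheta)$, the coefficients and the remainder are bounded by a power of $|j|$,
since $j$ enters only through $D+j$, $|D+j|$ and $e^{\pm\ii jq}$. We look for $f_a=e_a+\e f^1+\e^2f^2$, with $e^{-\ii j\beta}f_a$ graded and
\begin{equation}\label{RS}
(\cL_0-\ii\lambda_a)f^1=-\cL_1e_a,\qquad(\cL_0-\ii\lambda_a)f^2=-\cL_1f^1-\cL_2e_a+\ii\Omega^{(2)}e_a .
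\end{equation}
On the mode $e^{\ii j\beta+\ii\ell\cdot\vartheta}$, the operator $\cL_0-\ii\lambda_a$ is a $2\times2$ matrix with determinant
$|j+\tv\cdot\ell|-(\lambda_a+\bar\omega\cdot\ell)^2$. By \eqref{three} the first equation has a unique solution supported on $|\ell|=1$.

The second equation is solvable too. Indeed, the normal form in Theorem \ref{thm:DZ}, linearized at \eqref{DZtorus}, has the solution
$\hat v_j=e^{-\ii\Omega_at}$, with all other components zero. Carry it back to $(\eta,\psi)$, and then to the variables of \eqref{calL} by \eqref{equiv} and Lemma \ref{lem:lin}.
The torus \eqref{DZtorus} agrees with $u_0$ to second order, up to constants that do not affect $\cL$. After multiplication by a constant we thus obtain a graded solution of \eqref{RS}.

In each mode we choose the solution $f^2$ of least norm. This choice is smooth in $\zeta$ and invariant under $\mathsf r$. For $0<|\ell|\le2$ the
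determinant tends to infinity with $|j|$, because $\bar\omega\cdot\ell\neq0$. For $\ell=0$ the matrix has rank one and a bounded pseudo-inverse.
So $f^1$ and $f^2$ are bounded by a power of $|j|$.
\end{proof}

\section{Reduction to a smoothing remainder}\label{sec:frame}

We add to the normal indices $\nu+1$ \emph{angle} indices and $\nu+1$ \emph{action} indices. For these we put $j_a=\lambda_a=0$ and $a^*=a$.
Let $\cI$ be the set of all indices, and $\cI'$ the set of normal and action indices.

We consider $\varphi$-dependent matrices $A_{ab}=\sum_\ell A_{ab}(\ell)e^{-\ii\ell\cdot\varphi}$ that \emph{preserve momentum}, meaning that $A_{ab}(\ell)=0$ unless
\begin{equation}\label{mom}
j_a=j_b+\tv\cdot\ell .
\end{equation}
For a triple $\kappa=(\ell,a,b)$ satisfying \eqref{mom} let $\jp\kappa=\max(\jp\ell,|j_a|,|j_b|)$, and set
\[
|A|_r=\sum_\kappa\jp\kappa^r|A_{ab}(\ell)|^{\Lip}.
\]
Then $|A_1A_2|_r\lesssim|A_1|_r|A_2|_0+|A_1|_0|A_2|_r$. We call $A$ \emph{even} or \emph{odd} if its entries $A_{ab}(\ell)$ are real and
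$A_{a^*b^*}(-\ell)=A_{ab}(\ell)$ or $-A_{ab}(\ell)$ respectively.

The angle columns of our basis are
\[
f_i=\e_i^{-1}\mathcal B^{-1}T_i,\quad0\le i\le\nu,\qquad\e_0=1,\quad\e_i=\e\ \ (i\ge1).
\]
They satisfy $\mathsf cf_i=f_i=-\mathsf rf_i$. The key result of this section is the following.

\begin{proposition}{\bf (The Floquet frame).}\label{prop:frame}
Given $s_0$, let $s_1$ and $K_1$ be large enough, and $K\ge K_1$. On $\cP_0$ there are, for $a\in\cI'$, columns $f_a=\mathsf rf_a=\mathsf cf_{a^*}$, equal to
$e^{\ii j_a\beta}$ times a function of $\vartheta$, and real numbers $\Omega_a=-\Omega_{a^*}$, with the following properties.
\begin{itemize}
\item[(i)] For some $\tilde m=O(\e^3)$, uniformly in $a$,
\begin{equation}\label{Omega}
\Omega_a=mj_a+(1+\tilde m)\lambda_a+\e^2c_a(\zeta)+O(\e^{5/2}).
\end{equation}
\item[(ii)] The map $W(\varphi)\xi=\sum_{a\in\cI}\xi_af_a$ is an isomorphism from $\ell^2_r(\cI)$ to $\mathcal X^r$ for $0\le r\le s_0$, with uniform bounds.
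In the orthonormal Fourier basis of $\mathcal X^0$, the matrices of $W^{\pm1}$ preserve momentum and satisfy
\begin{equation}\label{Wdecay}
|W^{\pm1}_{ab}(\ell)|^{\Lip}\lesssim\jp{j_b}^{1/2}\big(1+|\ell|\jp{j_b}^{-1/2}\big)^{-s_0}.
\end{equation}
\item[(iii)] For $b\in\cI'$,
\begin{equation}\label{conj}
\cL f_b=\ii\Omega_bf_b+\ii\sum_{a\in\cI'}R_{ab}f_a+\sum_{i=0}^\nu\mathcal M_{ib}f_i ,
\end{equation}
where $R$ is odd, $|R|_{s_0}\lesssim\e^{5/2}$ and $|\mathcal M|_{s_0}\lesssim1$.
\end{itemize}
\end{proposition}

\subsection{Floquet solutions with high wave number}
An \emph{amplitude} is a sequence of functions of $\vartheta$ of the form $\mathfrak a_j=\mathfrak a^{\pm}+\jp j^{-1/2}\mathfrak a'_j$, where the sign is $+$ for $j\ge0$ and $-$ for $j<0$.
Its size is $[\mathfrak a]_r=\|\mathfrak a^+\|_r+\|\mathfrak a^-\|_r+\sup_j\|\mathfrak a_j'\|_r$. We look for columns
\begin{equation}\label{col}
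f_{(j,\sigma)}=e^{\ii j\beta+\ii\sigma\sqrt{|j|}\,p(\vartheta)}\Big(1+\mathfrak a_j,\ -\ii\sigma\jp j^{-1/2}(1+\mathfrak b_j)\Big),
\end{equation}
where $p$ is real and the amplitudes $\mathfrak a,\mathfrak b$ depend on $\sigma$.

\begin{lemma}{\bf (High modes).}\label{lem:high}
Given $r$ and $M$, let $s_1,K_1$ be large enough. On $\cP_0$ there are, for all normal indices, columns $f_a=\mathsf rf_a=\mathsf cf_{a^*}$ of the form \eqref{col}, with
$\|p\|_r+[\mathfrak a]_r+[\mathfrak b]_r\lesssim\e^2$, and real numbers
$\Omega_a=-\Omega_{a^*}=mj_a+(1+\tilde m)\lambda_a+O(\e^4)$, with $\tilde m=O(\e^3)$, such that
\[
\|e^{-\ii j\beta}(\cL-\ii\Omega_a)f_a\|_r\lesssim|j|^{C-M/2},\qquad C=C(r,\nu).
\]
\end{lemma}
\begin{proof}
Again let $\sigma=+$, and put $\lambda=\sqrt{|j|}$, $\varsigma=\sign j$. We try
\[
f_a=\lambda^{-1}e^{\ii j\beta+\ii P(\vartheta)}\big(\Theta/\ta,\,-\ii\big),\qquad\Omega_a=mj+\varpi,\qquad\Theta=\varpi-XP .
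\]
The second component of $(\cL-\ii\Omega_a)f_a$ vanishes identically. If $\mathcal G$ is replaced by $-\ii\varsigma\pa_\beta$, the first one vanishes when
\begin{equation}\label{eik}
\Theta^2/\ta+\ii X(\Theta/\ta)=\lambda^2+\varsigma P_\beta .
\end{equation}
We take $(P,\varpi,\Theta)=\sum_{l=-1}^M\lambda^{-l}(P_l,\varpi_l,\Theta_l)$. Equation \eqref{eik} holds up to $O(\lambda^{-M})$ if $\Theta_{-1}=\sqrt\ta$ and
\begin{gather}
\frac{2\Theta_l}{\sqrt\ta}=\varsigma\,\pa_\beta P_{l-1}-\ii X\Big(\frac{\Theta_{l-1}}\ta\Big)-\frac1\ta\sum_{\substack{l'+l''=l-1\\ l',l''\ge0}}\Theta_{l'}\Theta_{l''}\qquad(l\ge0),\label{rec}\\
\varpi_l=\av\Theta_l,\qquad P_l=X^{-1}(\varpi_l-\Theta_l),\qquad\av P_l=0\qquad(l\ge-1).\notag
\end{gather}
By induction $\Theta_l$ and $\ii P_l$ have real Fourier coefficients. So $\varpi$ is real and $\mathsf rf_a=f_a$. The function $p=P_{-1}$ is real and does not depend on $\varsigma$.

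\emph{Size of the coefficients.} Let $\mathcal S_l$ be the class of functions $\sum_{2\le l'<l}\e^{l'}f_{l'}+O(\e^l)$, where $f_{l'}=O(1)$ has degree at most $l'$.
It is closed under products and derivatives. By Lemma \ref{lem:u0}, $\ta^{\pm1/2}-1\in\mathcal S_{K_1}$. For $l\le K_1$, the operator $X^{-1}$ maps the zero average elements of $\mathcal S_l$
to $\mathcal S_{l-3}$, with a finite loss of derivatives. Indeed the divisors with $|\ell|\le K$ are bounded below by \eqref{gen}, and on the remainder we use \eqref{div}.

If $K_1\ge3M+9$ it follows that $\Theta_{-1}-1$, the other $\Theta_l$ and all the $P_l$ are $O(\e^2)$. This gives the form \eqref{col} with the stated bounds.
The first two terms on the right of \eqref{rec} have zero average, so $\varpi_l=O(\e^4)$ for $l\ge0$. Finally
$\tilde m:=\av\sqrt\ta-1=O(\e^3)$ by \eqref{expand}.

\emph{Replacing $\mathcal G$.} In the variable $\alpha$, the operator $\mathcal G+\ii\varsigma\pa_\beta$ is $(1+q_\alpha)^{-1}(|D|-\varsigma D)$. It acts on
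$e^{\ii j\alpha}e^{\ii(jq+\lambda p)}$ times a function bounded in $\|\cdot\|_{M+C}$. Only the frequencies with $\varsigma(j+\tv\cdot\ell)<0$ contribute, and they satisfy $|\ell|\gtrsim|j|$.
Since $jq+\lambda p=O(\e|j|)$, Lemma \ref{lem:nsp} bounds their sum by $|j|^{C-M}$. Returning to the variable $\beta$ costs another factor $|j|^C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:frame}}
Let $s_2=2s_0+\nu+4$ and $s_3=2s_2+10$. We apply Lemmas \ref{lem:low} and \ref{lem:high} with $r=s_3$.

\smallskip\noindent
\emph{Normal columns.} For $|j|\le\e^{-\delta}$ we take $f_a,\Omega_a$ from Lemma \ref{lem:low}, and for $|j|>\e^{-\delta}$ from Lemma \ref{lem:high}.
We first choose $\delta=\delta(s_0,\nu)$ so small that every power $|j|^C$ met for the low modes is at most $\e^{-1/2}$. We then choose $M$ so large that the error in
Lemma \ref{lem:high} is at most $\e^3|j|^{-s_2}$ for $|j|>\e^{-\delta}$. This gives
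\begin{equation}\label{err}
\|e^{-\ii j_b\beta}\mathcal E_b\|_{s_2}\lesssim\e^{5/2}\jp{j_b}^{-s_2},\qquad\mathcal E_b:=(\cL-\ii\Omega_b)f_b .
\end{equation}
Formula \eqref{Omega} follows from \eqref{expand}, because $c_a=0$ for $|j|\ge n_\nu$. The low columns can be written in the form \eqref{col} as well, by changing
$\mathfrak a'_j,\mathfrak b_j'$. Then $[\mathfrak a]_{s_3}+[\mathfrak b]_{s_3}\lesssim\e^{1/2}$.

\smallskip\noindent
\emph{Action columns.} Let $\hat u$ be $\e^{-1}\pa_{\zeta_i}u_0$, or the vertical translation $\hat y=1$, $\hat c=-1$. In all cases $dF(u)[\hat u]=O(\e^{K_1-1})$.
We take $f_b=\mathcal B^{-1}\Gamma(\hat y,\hat\phi)$ and $\Omega_b=0$. By \eqref{lin1}, $\cL f_b$ is a combination of the angle columns with bounded constant coefficients, plus an
error $\mathcal E_b$ satisfying \eqref{err}.

\smallskip\noindent
\emph{Invertibility.} At $\e=0$ the angle and action columns are $(1,0)$, $(0,-1)$ and non-zero multiples of the real and imaginary parts of $e^{-\ii\varphi_i}e_{(\bj_i,+)}$.
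So we can recombine them, by a uniformly invertible matrix whose entries are trigonometric polynomials in $\varphi$, into columns $e_{(j,\sigma)}+O(\e)$ of the form \eqref{col},
for the $2\nu+2$ missing pairs $(j,\sigma)$. This does not affect the bounds to be proved. Define
\begin{equation}\label{E}
E_\sigma[\mathfrak a]\,e^{\ii j\beta}=e^{\ii\sigma\sqrt{|j|}\,p}\,\mathfrak a_j\,e^{\ii j\beta},\qquad j\in\Z ,
\end{equation}
and let now $D=-\ii\pa_\beta$. In the coordinates $(h,\jp D^{1/2}k)$, the operator $W$ becomes the $2\times2$ matrix with columns
\[
\Big(E_\sigma[1+\mathfrak a],\ -\ii\sigma\jp D^{1/2}E_\sigma[1+\mathfrak b]\jp D^{-1/2}\Big),\qquad\sigma=\pm .
\]
Let $0\le r\le s_2+1$. By Lemma \ref{lem:E}, its conjugate by $\jp D^r$ is within $O(\e^{1/2})$ in $L^2$ operator norm of
$\big(\begin{smallmatrix}1&1\\-\ii&\ii\end{smallmatrix}\big)\mathrm{diag}(E_+[1],E_-[1])$, which is uniformly invertible.
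Hence $W^{\pm1}$ are bounded at each of these levels of regularity.

\smallskip\noindent
\emph{Decay.} A derivative of $E_\sigma[\mathfrak a]$ in $\varphi$ has the form $E_\sigma[\tilde{\mathfrak a}]\jp D^{1/2}$, with
$[\tilde{\mathfrak a}]_r\lesssim[\mathfrak a]_{r+1}$. So each derivative of $W$ costs half an order. By the formula $\pa W^{-1}=-W^{-1}(\pa W)W^{-1}$ and Leibniz' rule,
the same is true of $W^{-1}$. A difference quotient in the parameters is an average of derivatives along the segment joining the data $(p,\mathfrak a,\mathfrak b)$,
so it counts as one more derivative.

Thus, for $l\le s_2$, the derivatives of order $l$ of the entries $W^{\pm1}_{ab}(\varphi)$ are $O(\jp{j_b}^{(l+1)/2})$. This gives \eqref{Wdecay} with exponent $s_2$.
Conservation of momentum means that translating $\varphi$ along $\tv$ conjugates the matrix by the diagonal phases $e^{\ii j_at}$. This property passes from $W$ to $W^{-1}$.

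\smallskip\noindent
\emph{The remainder.} We obtain \eqref{conj} by applying $W^{-1}$ to the $\mathcal E_b$. By \eqref{Wdecay} with exponent $s_2$,
\[
\sum_{a,\ell}\jp\ell^{s_0}|W^{-1}_{ab}(\ell)|^{\Lip}\lesssim\jp{j_b}^{(s_0+\nu+1)/2}.
\]
Together with \eqref{err} this gives $|W^{-1}\mathcal E|_{s_0}\lesssim\e^{5/2}$. Applying $\mathsf r$ to \eqref{conj} shows that the entries of $R$ are real.
Applying $\mathsf c$ then shows that $R$ is odd. \qed

\section{Inversion of the linearized operator}\label{sec:inv}

In this section we remove $R$ and construct a local approximate inverse. For a triple $\kappa=(\ell,a,b)$ with $a,b\in\cI'$, and a sequence $\Omega$, let
\[
d_\kappa(\Omega)=\omega\cdot\ell-\Omega_a+\Omega_b .
\]
We call $\kappa$ \emph{trivial} if $\ell=0$ and either $a=b$ or both $a$ and $b$ are action indices.

\begin{theorem}{\bf (Reducibility).}\label{thm:red}
Let $r=s_0-2\tau-3\ge0$. On $\cP_0$ there are real numbers $\Omega_a^\infty=-\Omega_{a^*}^\infty=\Omega_a+O(\e^{5/2})$ and an even matrix $\Psi$, with
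$|\Psi^{\pm1}-\mathrm{Id}|_r\lesssim\e^{3/10}$, such that
\[
(\pa_t+\ii\Omega+\ii R)\Psi=\Psi(\pa_t+\ii\Omega^\infty)
\]
on the closed set
\[
\cP_*=\big\{(\zeta,w)\in\cP_0:\ |d_\kappa(\Omega^\infty)|\ge\gamma\jp\kappa^{-\tau}\ \text{ for all non-trivial }\kappa\big\}.
\]
\end{theorem}
\begin{proof}
Let $\Upsilon$ be a smooth even function, equal to $0$ on $[-\frac14,\frac14]$ and to $1$ outside $[-\frac12,\frac12]$. Let $N_n=N_1^n$, with $N_1\ge2$ a constant fixed below.
We start from $(\Omega^0,R_0)=(\Omega,R)$.

Given an odd $R_n$, let $Z_n$ be its trivial part. Its action block vanishes by oddness, so $Z_n$ is real and diagonal.
Let $Q_n$ be the non-trivial part with $\jp\kappa>N_n$. On the remaining triples put
\[
Y_n(\kappa)=\Upsilon\big(\gamma^{-1}\jp\kappa^\tau d_\kappa(\Omega^n)\big)\frac{R_n(\kappa)}{d_\kappa(\Omega^n)},
\]
and $Y_n=0$ elsewhere. Define
\[
\Omega^{n+1}=\Omega^n+Z_n,\qquad R_{n+1}=(1+Y_n)^{-1}(Q_n+R_nY_n-Y_nZ_n).
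\]
Then $Y_n$ is even and $R_{n+1}$ is odd. Where all the cutoffs equal $1$, a direct computation gives
\begin{equation}\label{step}
(\pa_t+\ii\Omega^n+\ii R_n)(1+Y_n)=(1+Y_n)(\pa_t+\ii\Omega^{n+1}+\ii R_{n+1}).
\end{equation}

Let $\epsilon_n=\e^{-11/5}|R_n|_0$ and $\bar\epsilon_n=\e^{-11/5}|R_n|_{s_0}$, so that $\bar\epsilon_0\lesssim\e^{3/10}$. As long as $\Omega^n-\Omega=O(\e^2)$, we have as in \eqref{div}
that $|Y_n|_l\lesssim\e^{-11/5}N_n^{2\tau+1}|R_n|_l$ for $l=0,s_0$. If moreover $N_n^{2\tau+1}\epsilon_n$ is small, then
\[
\epsilon_{n+1}\le C_0\big(N_n^{-s_0}\bar\epsilon_n+N_n^{2\tau+1}\epsilon_n^2\big),\qquad\bar\epsilon_{n+1}\le C_0\bar\epsilon_n ,
\]
with $C_0\ge2$ independent of $N_1$. Choose $N_1=C_0$. By induction $\bar\epsilon_n\le N_n\bar\epsilon_0$ and $\epsilon_n\le2C_0^{s_0}\bar\epsilon_0N_n^{1-s_0}$,
and the two provisos persist.

Hence $|Y_n|_r\lesssim\bar\epsilon_0N_n^{-1}$, and $\Psi=(1+Y_0)(1+Y_1)\cdots$ converges. Also $\Omega^n$ converges, with
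$\Omega^\infty-\Omega^n=O(\e^{5/2}N_n^{-\tau})$. Since $\e^{5/2}\ll\gamma$, all the cutoffs equal $1$ on $\cP_*$. There we pass to the limit in \eqref{step}.
\end{proof}

\begin{proposition}{\bf (Approximate inverse).}\label{prop:inv}
There is $\mu=\mu(\nu)$ with the following property. For every $\rho>\nu+1$, if $s_0$ is large enough, there is on $\cP_*$ an operator $\mathbf G$ such that
$\e^\mu\mathbf G$ is $(\mu,\rho)$-local. If $g$ is real, has the parities of $F$ and has degree at most $N$, then $\mathbf Gg$ is real, has the parities of the unknown, and
\begin{equation}\label{approx}
\|dF(u)\mathbf Gg-g\|_0\lesssim\e^{-\mu}N^\mu\|F(u)\|_1\|g\|_0 .
\end{equation}
\end{proposition}
\begin{proof}
The coordinates of a traveling function in the frame $W$ have the form $\xi_a=\sum\xi_a(\ell)e^{-\ii\ell\cdot\varphi}$, with $\tv\cdot\ell=j_a$.
For each $\ell$ there are at most $2\nu+2$ such indices $a$, so we regard $\xi$ as a vector valued function on $\T^\nu$.
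A momentum preserving matrix acts on it with entries $A_{ab}(\ell-\ell')$, where $\jp{j_b}\lesssim\jp{\ell'}$.
By \eqref{Wdecay}, $W^{\pm1}$ are then $(1,s_0/2-1)$-local. The matrices $\Psi^{\pm1}$ and $\mathcal M$ are $(0,s_0-2\tau-3)$-local.

Let $g'$ and $g''$ be the $\cI'$ components and the angle components of $W^{-1}\mathcal B^{-1}(g_1,g_2/J)$. We solve successively
\begin{gather}
\xi'=\Psi(\pa_t+\ii\Omega^\infty)^{-1}\Psi^{-1}g',\qquad\pa_t\xi''_i-\e_i\hat\omega_i=g_i''-(\mathcal M\xi')_i,\label{solve1}\\
(\hat y,\hat\phi)=\Gamma^{-1}\mathcal BW(\xi'',\xi'),\qquad J(X\hat q-\hat m)=g_3-\pa_{(y,\phi,\omega)}F_3[\hat u],\label{solve2}
\end{gather}
and set $\mathbf Gg=\hat u$.

In the first equation the divisors are $\omega\cdot\ell-\Omega^\infty_a=d_\kappa(\Omega^\infty)$, where $\kappa=(\ell,a,b)$ and $b$ is an action index.
They are non-trivial unless $\ell=0$, in which case $a$ is an action index. On these last components we define the inverse to be zero.
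They do not occur in $\Psi^{-1}g'$. Indeed $(g_1,g_2/J)$ is fixed by $\mathsf c$ and by $-\mathsf r$, so $g'_{a^*}(-\ell)=-g'_a(\ell)$, and the even matrix $\Psi^{-1}$ preserves this relation.

In the second equation $\hat\omega_i$ cancels the average, and we divide by $\omega\cdot\ell$. The last equation is solved in the variable $\vartheta$, where $\hat m$ cancels the average and we divide by
$\omega'\cdot\ell$. We take $\xi''$ and $\hat q$ with zero average. Each of the three divisions reverses parity and the other operations respect it, so $\hat u$ has the right parities.

The operator $\mathbf G$ is built from a fixed number of sums and products of $W^{\pm1}$, $\Psi^{\pm1}$, $\mathcal M$ and the operators of Lemma \ref{lem:local}(iii).
By \eqref{div}, their orders and the powers of $\e^{-1}$ involved depend only on $\nu$. Their decay exponents are as large as we wish if $s_0$ and $s_1$ are large.
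Lemma \ref{lem:local}(i) gives the locality of $\mathbf G$, and also that of the map $g\mapsto\xi''$.

By \eqref{conj}, Theorem \ref{thm:red} and \eqref{solve1},
\[
L\Gamma(\hat y,\hat\phi)-\sum_i\hat\omega_iT_i=(g_1,g_2/J)+\sum_i\e_i^{-1}\xi_i''\,LT_i .
\]
By Lemma \ref{lem:lin} and \eqref{solve2}, the left side of \eqref{approx} is therefore $\lesssim\|F(u)\|_1(\|\hat u\|_1+\e^{-1}\|\xi''\|_0)$.
We conclude by Lemma \ref{lem:local}(ii), after enlarging $\mu$.
\end{proof}

\section{The Newton nonlinear iteration}\label{sec:newton}

We now fix the constants, in this order. Take $\mu$ from Proposition \ref{prop:inv}, and put $\rho=\mu+\nu+3$ and $\mu_1=2\mu+\nu+1$.
Take $s_0\ge s+3\tau+3$ as required by that proposition. Take $s_1\ge s_0$ and $K_1$ as required by Proposition \ref{prop:frame}. Finally let
\[
K=K_1+s_1+2\mu_1+3 .
\]
All these numbers depend only on $\nu$ and $s$. We assume \eqref{gen}, which is generic by Lemma \ref{lem:gen}.

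Let $\Lambda$ be the ratio in the locality of $\mathbf G$. Set $N_n=(3\Lambda)^n\e^{-1}$, $\cO_0=\mathcal Z$, $w_0=0$, and define
\begin{equation}\label{scheme}
\begin{gathered}
\cO_{n+1}=\{\zeta\in\cO_n:\ (\zeta,w_n(\zeta))\in\cP_*\},\\
u_{n+1}=u_n-\Pi_{N_{n+1}}\mathbf G(\zeta,w_n)F(u_n)=:u_0+\e^{K_1}w_{n+1}\quad\text{on }\cO_{n+1}.
\end{gathered}
\end{equation}
From here on the parameter is $\zeta$.

\begin{theorem}{\bf (Convergence).}\label{thm:newton}
For small $\e$ the scheme \eqref{scheme} is well defined, and $\|w_{n+1}-w_n\|_{s_1}\le\e2^{-n}$. On the compact set $\cO_\infty=\bigcap\cO_n$,
the sequence $u_n$ converges to a $C^\infty$ solution $u_\infty=u_0+\e^{K_1}w_\infty$ of $F(u_\infty)=0$, and $(\zeta,w_\infty)\in\cP_*$.
\end{theorem}
\begin{proof}
Let $\epsilon_n=\|F(u_n)\|_0$. We prove by induction the bound on the increments, together with
\begin{equation}\label{ind}
\epsilon_n\le\e^{K_1+1}N_n^{-s_1-2\mu_1-2}.
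\end{equation}
For $n=0$ this follows from Lemma \ref{lem:u0} and the choice of $K$.

At step $n$ we have $\|w_n\|_{s_1}\le2\e$. So $\zeta\mapsto(\zeta,w_n)$ is a Lipschitz map into $\cP$, and Proposition \ref{prop:inv} applies on $\cO_{n+1}$ with constants independent of $n$.
The function $u_n$ has degree at most $N_n$. Since $F$ is cubic, $F(u_n)$ has degree at most $3N_n$. By Lemma \ref{lem:local}(ii) and $\e^{-1}\le N_n$,
\[
\|\mathbf GF(u_n)\|_1\lesssim N_n^{\mu_1}\epsilon_n,\qquad\|(1-\Pi_{N_{n+1}})\mathbf GF(u_n)\|_1\lesssim N_n^{-2}\epsilon_n .
\]
The first bound and \eqref{ind} give $\|u_{n+1}-u_n\|_{s_1}\lesssim\e^{K_1+1}N_n^{-2}$, hence the claim on $w_{n+1}-w_n$. Taylor's formula and \eqref{approx} give
\[
\epsilon_{n+1}\lesssim N_n^{2\mu_1}\epsilon_n^2+N_n^{-2}\epsilon_n\lesssim N_n^{-2}\epsilon_n .
\]
For small $\e$ we conclude that $\epsilon_{n+1}\le N_n^{-1}\epsilon_n$. This implies \eqref{ind} for $n+1$, because $N_n\ge\e^{-1}$ while $N_{n+1}/N_n$ is a constant.

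It also gives $\epsilon_n\le2^{-n(n-1)/2}\epsilon_0$. Hence $\|u_{n+1}-u_n\|_r\lesssim N_n^{r+\mu_1}\epsilon_n$ is summable for every $r$.
The last assertion holds because $\cP_*$ is closed.
\end{proof}

\subsection{Measure estimates}
The set $\cP_*$ is defined by three families of divisors: $\omega\cdot\ell$, $\omega'\cdot\ell$ and $d_\kappa(\Omega^\infty)$. We denote any of them by $d_\kappa$,
with $\jp\kappa=\jp\ell$ for the first two families. The third is defined only on $\cP_0$.

\begin{lemma}{\bf (Measure of a resonant set).}\label{lem:single}
For each $n$ and each of these divisors, the set of $\zeta\in\cO_n$ where $d_\kappa(\zeta,w_n(\zeta))$ is defined and smaller than $2\gamma\jp\kappa^{-\tau}$ in modulus has measure
$\lesssim\e^{1/10}\jp\kappa^{-\tau}$.
\end{lemma}
\begin{proof}
We show that either $|d_\kappa|\gtrsim1$, or
\begin{equation}\label{trans}
d_\kappa=\mathrm{const}+\e^2\,\mathsf n\cdot\zeta+O(\e^{5/2}|\ell|)\qquad\text{with }|\mathsf n|\gtrsim|\ell| .
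\end{equation}
In the second case the set meets each line parallel to a suitable axis in a set of diameter $\lesssim\e^{-2}\gamma\jp\kappa^{-\tau}$, and Fubini's theorem applies.

For $\omega\cdot\ell$, \eqref{trans} follows from $\det\mathbb A\neq0$. For the third family, \eqref{mom} and \eqref{Omega} give
\[
d_\kappa=\omega'\cdot\ell-(1+\tilde m)(\lambda_a-\lambda_b)-\e^2(c_a-c_b)+O(\e^{5/2}).
\]
Let $|\ell|\le1$. Then $\bar\omega\cdot\ell-\lambda_a+\lambda_b\neq0$. For $\ell=0$ this is because $\lambda_a=-\lambda_b\neq0$. For $|\ell|=1$ it follows from \eqref{three}, since one of $a,b$ is normal.
As $|j_a|\to\infty$ the modulus of this quantity tends to $|\bar\omega\cdot\ell|\ne0$ or to infinity. Hence $|d_\kappa|\gtrsim1$.
The same conclusion holds for any $\ell$ if $|\lambda_a-\lambda_b|$ exceeds a large multiple of $|\ell|$.

In the remaining cases $|\ell|\ge2$, and \eqref{Ajj}, \eqref{expand}, \eqref{ca} give the expansion in \eqref{trans} with $\mathsf n_i=-2\bj_i\Xi_i$, where
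\[
\Xi_i=\Big(\tfrac12\ell_i\bj_in_i+\sum_{l<i}\ell_l\,g_i(\bj_l)\Big)-g_i(j_a)+g_i(j_b).
\]
The bracket is an invertible triangular map of $\ell$. It is the only term present for the divisor $\omega'\cdot\ell$, which settles that family.
The last two terms are bounded, and $2\Xi\in\Z^\nu$. So it suffices to prove that $\Xi\neq0$.

Let $i$ be the first index with $\ell_i\neq0$, and suppose that $\Xi_i=0$. Then $g_i(j_a)-g_i(j_b)=\frac12\ell_i\bj_in_i$. Now $|g_i(j)|\le n_i^2/4$, with equality only for $|j|=n_i/2$.
This forces $|\ell_i|=1$ and $j_a=-j_b=\ell_i\bj_i/2$. Since $|\ell|\ge2$ we have $i<\nu$, and we compute
\[
2\,\Xi_{i+1}=\ell_{i+1}\bj_{i+1}n_{i+1}-\ell_i\bj_in_i .
\]
The first term is a multiple of $n_{i+1}^2$, and the second has modulus $n_i^2<n_{i+1}^2$. So $\Xi_{i+1}\neq0$.
\end{proof}

\begin{proposition}\label{prop:meas}
We have $|\mathcal Z\setminus\cO_\infty|\lesssim\e^{1/10}$.
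\end{proposition}
\begin{proof}
Let $\zeta\in\cO_n\setminus\cO_{n+1}$. Then $|d_\kappa(\zeta,w_n)|<\gamma\jp\kappa^{-\tau}$ for some divisor. Let $n(\kappa)$ be the least integer with $2^{n(\kappa)}\ge\jp\kappa^{\tau+1}$.
If $n>n(\kappa)$, then $(\zeta,w_{n(\kappa)})\in\cP_*$. The Lipschitz constant of $d_\kappa$ is $\lesssim\e^2\jp\kappa$, so Theorem \ref{thm:newton} gives
\[
|d_\kappa(\zeta,w_n)-d_\kappa(\zeta,w_{n(\kappa)})|\lesssim\e^3\jp\kappa2^{-n(\kappa)}\le\e^3\jp\kappa^{-\tau}.
\]
In all cases $\zeta$ therefore belongs to a set of Lemma \ref{lem:single} with index at most $n(\kappa)$. By \eqref{mom} there are $O(N^{\nu+1})$ divisors with $\jp\kappa\le N$.
Since $\tau=\nu+2$, the series $\sum_\kappa(1+n(\kappa))\jp\kappa^{-\tau}$ converges.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}
Let $\mathfrak A$ be the union of the sets $\e^2\cO_\infty(\e)$ over all small $\e$ of the form $2^{-l/2}$, $l\in\mathbb N$. Every small cube $[\e^2,2\e^2]^\nu$ lies in a cube
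$2^{-l}\mathcal Z$ of comparable size. The measure statement thus follows from Proposition \ref{prop:meas}.

\smallskip\noindent
\emph{Existence.} Let $\zeta\in\cO_\infty$. By \eqref{equiv}, $u_\infty$ gives a solution of \eqref{WW}. The pair $(\eta,\psi-ct)$ is a smooth function of $\tv x-\omega t$, obtained by composing
$(y,\phi)$ with the inverse of $\theta\mapsto\theta+\tv\mathcal Hy(\theta)$. The frequency is diophantine by the definition of $\cP_0$.

The average of $\eta$ is constant in time and is $O(\e^2)$. We subtract it from $y$ and add it to $c$, which changes neither $F$ nor $\cL$. Now $\int\psi\,dx$ is constant in time.
This forces $c=0$, and the constant is zero because $\psi$ is odd. The expansions of $\omega$ and of the profile in (i) follow from Lemma \ref{lem:u0}.

\smallskip\noindent
\emph{Linear stability.} Since $F(u_\infty)=0$, Lemma \ref{lem:lin} and \eqref{equiv} identify the linearization of \eqref{WW} with $L(h,k)=0$. Here
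$(h,k)=(x_\alpha\hat\eta,\hat\psi-B\hat\eta)\circ x$, and this substitution and $\mathcal B$ are isomorphisms of $\mathcal X^r$. Moreover $\cL f_i=0$ for the angle columns.

Write $(h,k)=\mathcal BW(\xi'',\Psi\xi)$. By Proposition \ref{prop:frame} and Theorem \ref{thm:red}, this is a uniformly bounded isomorphism for $0\le r\le s$, and the equations become
\[
\dot\xi_a=-\ii\Omega_a^\infty\xi_a\quad(a\in\cI'),\qquad\dot\xi''=-(\mathcal M\Psi)(\omega t)\,\xi .
\]
Divide each entry $(\mathcal M\Psi)_{ib}(\ell)$ with $\ell\neq0$ by $-\ii(\omega\cdot\ell+\Omega_b^\infty)$. These are non-trivial divisors, so we obtain a matrix $Y$ with $|Y|_0<\infty$.
The variable $\chi=\xi''+Y\xi$ satisfies $\dot\chi=-(\mathcal M\Psi)(\ell=0)\,\xi$, and by \eqref{mom} only the action components $I$ of $\xi$ appear on the right.

Real solutions correspond to real $\chi$ and to $\xi_{a^*}=\bar\xi_a$. In particular $\Omega^\infty_a=0$ for action indices. With $Z_j=\xi_{(j,+)}$ we obtain \eqref{reduced}. \qed

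\appendix
\section{A technical lemma}

Here the parameters and $\varphi$ are fixed, and $E_\sigma[\mathfrak a]$ is the operator \eqref{E}.

\begin{lemma}\label{lem:E}
Let $r\ge0$, and let $p$ be real with $\|p\|_{r+5}$ small enough. Then
\begin{itemize}
\item[(i)] $E_\sigma[1]$ is invertible on $L^2(\T)$, and $\|E_\sigma[1]^{\pm1}\|\le2$;
\item[(ii)] $\|E_\sigma[\mathfrak a]\|_{H^r\to H^r}\lesssim[\mathfrak a]_{r+5}$;
\item[(iii)] $\|\jp D^rE_\sigma[1]\jp D^{-r}-E_\sigma[1]\|_{L^2\to L^2}\lesssim\|p\|_{r+5}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $(t_j)$ be a real sequence with $|t_j-t_{j'}|\le|j-j'|^{1/2}$, and let $Ee^{\ii j\beta}=e^{\ii t_jp}e^{\ii j\beta}$. The Gram matrix of these functions has diagonal $1$.
After three integrations by parts, its other entries are $\lesssim\|p\|_3|j-j'|^{-3/2}$. By Schur's test, $\frac12\|f\|\le\|Ef\|\le2\|f\|$.

This applies to $t_j=\sigma\sqrt{|j|}$, that is to $E_\sigma[1]$. It also applies to
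$t_j=\sigma\min\big(\sqrt{|j|},(2N-\sqrt{|j|})_+\big)$, which defines an operator $E^N$. Since $E^N$ is injective and differs from the identity by a finite rank operator, it is invertible.
Hence $\|(E^N)^*f\|\ge\frac12\|f\|$.

For smooth $f$, two integrations by parts bound the $j$-th Fourier coefficient of $(E^N)^*f$ by a constant times $\jp j^{-1}$, uniformly in $N$.
By dominated convergence $(E^N)^*f\to E_\sigma[1]^*f$ in $L^2$. So $E_\sigma[1]^*$ is bounded below, and $E_\sigma[1]$ is onto.

(ii), (iii) Put $t=|j'-j|\jp j^{-1/2}$. The matrix $\jp j^{-1/2}(1+t)^{-3}$ has bounded row and column sums, so it is bounded on $\ell^2$.
By integration by parts, the $(j',j)$ entry of $E_\sigma[\mathfrak a]$ is $\lesssim[\mathfrak a]_{r+5}(1+t)^{-r-4}$.
When $\mathfrak a=1$ and $j'\ne j$, it is also $\lesssim\|p\|_{r+5}\,t^{-1}(1+t)^{-r-3}$.

The part of $E_\sigma[\mathfrak a]$ coming from $\jp j^{-1/2}\mathfrak a_j'$ is therefore bounded on $L^2$. The part coming from $\mathfrak a^\pm$ is a product of a multiplication operator,
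$E_\sigma[1]$ and a Fourier projector. This proves (ii) for $r=0$.
Conjugation by $\jp D^r$ multiplies the entries by $(\jp{j'}/\jp j)^r$, and
\[
\big|(\jp{j'}/\jp j)^r-1\big|\lesssim\jp j^{-1/2}\,t\,(1+t)^r .
\]
The same matrix bound now gives (ii) and (iii).
\end{proof}

\end{document}
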